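\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{remark}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}{\bf Proposition}[section]
\numberwithin{equation}{section}

\renewcommand*{\bar}[1]{\overline{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title{Weierstrass cycles of small weight and the Krichever map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Weierstrass cycle of weight $w$ in genus $g\geq 3w-1$ is irreducible of codimension $w$, and that its class is given by the formula of Liou and Schwarz with constant $1$. The bound on the genus cannot be lowered below $2w$.
\end{abstract}

\maketitle

Let $p$ be a nonsingular point of an integral projective curve $C$ of arithmetic genus $g$ over $\mb C$. Write $H=\{0=h_0<h_1<\cdots\}$ for its Weierstrass semigroup and $a_1<\cdots<a_g$ for the gaps. We encode $H$ by the partition $\mu$ with parts $\mu_i=a_{g+1-i}-(g+1-i)$. The conjugate partition has parts $g+i-h_i$, $i\geq1$. The number $|\mu|$ is called the weight.

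Let $g\geq2$, and let $\mc M_H\subset\mc M_{g,1}$ be the set of pointed curves with semigroup $H$. Its closure $W_H$ is the Weierstrass cycle. Denote by $\mb E$ the Hodge bundle and by $J_n$ the bundle with fiber $H^0(\omega_C/\omega_C(-np))$. The preimage of a Schubert cycle under the Krichever map is the degeneracy scheme
\[
W_\mu=\{\dim\ker(\mb E\to J_{g-i+\mu_i})\geq i\ \text{ for }1\leq i\leq g\}.
\]
It consists of the points whose partition contains $\mu$, and its components have codimension at most $|\mu|$. The definition makes sense on the base of any flat family of pointed integral curves. Near a point with partition exactly $\mu$, the scheme $W_\mu$ is given by $|\mu|$ equations, which say that every function on $C\setminus p$ deforms without increasing the order of its pole.

Liou and Schwarz \cite[Theorem 2.4]{LS} showed that, if the cycle has the expected codimension $|\mu|$ and is irreducible, its class is an unspecified constant times the pullback of the Schubert class. They left open when these assumptions hold; small genera are treated in \cite{LSX}. We prove that \emph{for $g\geq3|\mu|-1$ the scheme $W_\mu$ is reduced and irreducible of codimension $|\mu|$ and equals $W_H$} (Theorem \ref{main}). In this range their formula therefore holds unconditionally, and the constant is $1$. The statement becomes false for $g=2|\mu|-1$. We expect it to hold for all $g\geq2|\mu|$, but have not been able to prove this. We also show that the class of a Weierstrass cycle is nonzero in every codimension up to $g-1$ (Theorem \ref{nonzero}).

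Eisenbud and Harris \cite{EH3} and Komeda \cite{Kom} constructed one component of $\mc M_H$ of the expected codimension for primitive semigroups of weight less than $g$. Pflueger \cite{Pfl} extended this to all semigroups whose effective weight (the number of pairs consisting of a generator and a larger gap) is less than $g$. He conjectured that if $\mc M_H$ has a component of codimension $c<g$, then the codimension of every component is the effective weight. Our results prove this for $c\leq(g+1)/3$. These constructions say nothing about further components. Earlier results on all components concern special semigroups \cite{Arb}, \cite{RV}, \cite{Cop} or small genera \cite{Bul}.

We degenerate an arbitrary component to rational curves with unibranch singularities and count zeros of Wronskians. Such counts go back to Eisenbud and Harris \cite{EH1}, who also studied divisors by means of curves with tails of genus one and two \cite{EH4}. In higher codimension we cannot prescribe the singularities that appear. We show that there are many of them in independent positions, and that this is enough.

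\section{Rational curves in the Krichever locus}

Let $N\subset\mb N_0$ be a set whose complement has $e$ elements. Its \emph{weight} is the number of pairs consisting of an element and a larger non-element. Let $a(n)$ be the number of elements less than $n$ and $b(n)$ the number of non-elements at least $n$, so that
\begin{equation}\label{ab}
a(n)-b(n)=n-e.
\end{equation}
The \emph{depth} of $N$ is the maximum of $a(n)+b(n)-1$ over all $n$ with $a(n),b(n)>0$, and is zero if there is no such $n$. The depth is $0$ or $1$ exactly when the weight is $0$ or $1$, respectively.

Let $k$ be a field of characteristic zero. For a subspace $B\subset k[[z]]$ containing a power of the maximal ideal, the depth of $B$ is the depth of the set of orders of its elements. It does not increase under specialization of $B$, since $a(n)$ is the rank of $B\to k[z]/(z^n)$. For a subspace $V\subset k[t]$ of finite codimension $e$, let $\wt V$ be the weight of the set of degrees $d_1<d_2<\cdots$ of its elements. Let $V_r$ be the subspace of elements of degree at most $d_r$. Its Wronskian has degree $\sum_{i\leq r}(d_i-i+1)$. Hence every $r$-dimensional subspace $P\subset V$ obeys
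\begin{equation}\label{wr}
\deg\Wr(P)\geq re-\wt V,
\end{equation}
with equality if $P=V_r$ and $r\geq\wt V$.

Let $T_\delta$ be the projective variety of unital subalgebras of codimension $\delta\geq1$ in $\mb C[[z]]$; see \cite{Ish}. All of them contain $z^{2\delta}\mb C[[z]]$. The group $G$ of coordinate changes acts on $T_\delta$ through a connected solvable algebraic group. The depth of $U\in T_\delta$ is by definition the depth of its space of derivatives $U'$. The only algebra of depth zero is the \emph{ordinary} one, $o_\delta=\mb C+z^{\delta+1}\mb C[[z]]$. For $\delta\geq2$ the algebras of depth at most one form the line
\[
L_\delta=\{\mb C+\mb C(\alpha z^\delta+\beta z^{\delta+1})+z^{\delta+2}\mb C[[z]]\ :\ (\alpha:\beta)\in\mb P^1\},
\]
and $L_\delta\setminus o_\delta$ is a single orbit.

\begin{lem}\label{orbit}
The orbit of $U\in T_\delta$ has dimension at least the depth of $U$. In particular, $o_\delta$ is the only fixed point and $L_\delta$ is the only closed irreducible invariant curve.
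\end{lem}
\begin{proof}
Suppose that $i>0$ is the order of an element of $U$ and $j>i$ is not. Then no vector field $(z^{j-i+1}+\cdots)\partial_z$ preserves $U$. Thus the codimension of the stabilizer is at least the number of such differences $j-i$. Two nonempty sets of $a$ and $b$ integers have at least $a+b-1$ differences.
\end{proof}

The same differences are counted in Deligne's bound for $\dim\mc M_H$; see \cite{Pfl}.

Given distinct points $x_v\in\mb C$ and algebras $U_v\in T_{\delta_v}$, put
\[
A=\{f\in\mb C[t]: f(x_v+z)\in U_v\text{ for all }v\}.
\]
This is the ring of functions away from $\infty$ on a rational curve $X(x,U)$ of genus $g=\sum\delta_v$, which we mark at $\infty$. The space of derivatives $A'$ is defined by the local conditions $U_v'$, and the weight of $X(x,U)$ is $\wt A'$.

We call $X(x,U)$ \emph{elementary of order $w$} if $U_v\in L_{\delta_v}\setminus o_{\delta_v}$ for $w$ indices, say $v=1,\dots,w$, and the other $U_v$ are ordinary. Equivalently,
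\begin{equation}\label{elem}
A'=\Pi\Delta V,\qquad \Delta=\prod_{v=1}^w(t-x_v),\qquad V=\{\sigma:\sigma'(x_v)=\theta_v\sigma(x_v),\ 1\leq v\leq w\},
\end{equation}
where $\theta\in\mb C^w$ and $\Pi$ is any monic polynomial of degree $g-2w$. These spaces $V$ also occur in Wilson's work on the Calogero--Moser system \cite{Wil}.

\begin{prop}\label{special}
An elementary curve of order $w\geq1$ has weight at most $w$. If $|\mu|=w$, those of genus $g$ with partition $\mu$ are the members of one flat family $\mc G_\mu$ with irreducible base. At a member for which $x_1,\dots,x_w$ are algebraically independent over $\mb Q$, no nonzero first order variation of $\theta$ is tangent to $W_\mu$.
\end{prop}
\begin{proof}
Near $x_v$ we have $V\subset e^{\theta_vz}(\mb C+z^2\mb C[[z]])$. So the Wronskian of any $j$ elements of $V$ is divisible by $\Delta^{j-1}$. For large $r$, the equality in (\ref{wr}) gives $rw-\wt V\geq(r-1)w$. This is the first assertion.

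Suppose that the partition is $\mu$, and put $r=w+1$. Then $\Wr(V_r)=\Delta^{r-1}$ up to a scalar. For an $r$-dimensional space $P$ of polynomials, let $P^*$ be spanned by the Wronskians of $r-1$ of its elements. The degrees in $P^*$ depend only on those in $P$, and the classical identities for Wronskians give
\[
\Wr(P^*)=\Wr(P)^{r-1},\qquad P^{**}=\Wr(P)^{r-2}P.
\]
Therefore $P=\Delta^{2-r}V_r^*$ is a space of polynomials with $\Wr(P)=\Delta$ and $P^*=V_r$. Its degrees are determined by $\mu$. The spaces with these degrees form a Schubert cell $\Sigma$, an affine space of dimension $\deg\Delta=w$.

Conversely, let $P\in\Sigma$ have a Wronskian with simple roots $x_v$. Its orders at $x_v$ are $0,\dots,r-2,r$, so those of $P^*$ are $0,2,\dots,r$. Thus $P^*$ lies in the space $V$ of (\ref{elem}) for a unique $\theta$. Since $\wt V\leq w$, we have $P^*=V_r$, and the partition is $\mu$. So our curves are parametrized by the pairs $(P,\Pi)$ in an open subset of $\Sigma\times\mb C^{g-2w}$. The family is flat because the degrees in $A$ are constant.

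Finally, a first order variation of $\theta$ tangent to $W_\mu$ gives a deformation of $V_r$ with a monic basis of the same degrees. The divisibilities and identities above hold over the dual numbers. We obtain a tangent vector to $\Sigma$ along which the monic Wronskian is constant. The Wronski map $\Sigma\to\mb C^w$ is defined over $\mb Q$, so by generic smoothness it is \'etale over $\Delta$. Hence $P$ and $V_r=P^*$ do not vary, and neither does $\theta$.
\end{proof}

For other singularities the weight can be much larger than the dimension of the orbit. A few general conditions of the kind (\ref{elem}) remove the excess.

\begin{lem}\label{gain}
Let $B\subset k[[y]]$ have depth at most $j+1$, where $j\geq0$, and let $y_1,\dots,y_j\in k$ be distinct and nonzero. There is $\tau\in k^j$ such that
\[
V_\tau=\{\sigma\in k[y]\cap B:\sigma'(y_i)=\tau_i\sigma(y_i),\ 1\leq i\leq j\}
\]
has weight at most one.
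\end{lem}
\begin{proof}
The weight is upper semicontinuous, so we may take the $\tau_i$ to be independent variables. Suppose that $\wt V_\tau\geq2$. Then for some $n$ the numbers $a=a(n)$ and $b=b(n)$ of its set of degrees are positive and $a+b\geq3$.

Drop the condition at $y_1$. If some element of degree less than $n$ in the larger space does not vanish doubly at $y_1$, then $a$ has increased by one, because that space does not involve $\tau_1$. By (\ref{ab}), $b$ is unchanged. Otherwise impose double vanishing at $y_1$ instead; then $a$ is unchanged and $b$ has increased by one. Treat $y_2,\dots,y_j$ in the same way.

We arrive at a space $B\cap\Pi k[y]$, with $\Pi(0)\neq0$, for which $a,b>0$ and $a+b\geq j+3$. Its nonzero elements of degree less than $n$ have order less than $n'=n-\deg\Pi$ at the origin. So the set of orders of $B$ has $a(n')\geq a$, and then $b(n')\geq b$ by (\ref{ab}). The depth of $B$ is at least $j+2$, a contradiction.
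\end{proof}

\begin{thm}\label{estimate}
Let $S_v\subset T_{\delta_v}$ be closed irreducible $G$-invariant subvarieties, and let $F\subset\prod S_v$ be closed and irreducible of codimension $s$. Fix distinct $x_v\in\mb C$. Assume that $s$ of the numbers $x_v$ with $\dim S_v>0$ are algebraically independent over $\mb Q$. If $X(x,U)$ has weight at least $w$ for all $U\in F$, then $w\leq s$. If $w=s$, then $X(x,U)$ is elementary of order $w$ for some $U\in F$.
\end{thm}
\begin{proof}
Suppose that $\dim S_v\geq2$ and $F\to S_v$ is not constant. By the Lie--Kolchin theorem $S_v$ has an invariant hyperplane section in the Pl\"ucker embedding, and the image of $F$ meets it. Replace $F$ by a component of the preimage of this section, and $S_v$ by a component of the section containing the new image. The codimension of $F$ does not increase. After repeating this step, we may assume that $F\to S_v$ is constant whenever $\dim S_v\geq2$. By Lemma \ref{orbit}, each of the other $S_v$ is $L_{\delta_v}$ or $o_{\delta_v}$.

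Choose a set $Q$ of $\dim F$ indices with $S_u=L_{\delta_u}$ such that $F\to\prod_{u\in Q}L_{\delta_u}$ is onto. Let $R$ be the set of the remaining indices with $s_v=\dim S_v>0$. Then $\sum_{v\in R}s_v\leq s$. We will prove that
\begin{equation}\label{claim}
w\leq\#R.
\end{equation}
This gives $w\leq s$. If $w=s$, it also gives $\#R=w$ and $s_v=1$ for all $v\in R$. A point of $F$ with ordinary coordinates in $Q$ then defines an elementary curve of order at most $w$, and the order is exactly $w$ by Proposition \ref{special}.

To prove (\ref{claim}) we move $s_v-1$ of the points of $Q$ close to $x_v$, for each $v\in R$. Put $k_0=\mb Q(x_v:v\in R)$. Since $s-\#R\geq\sum_{v\in R}(s_v-1)$, there are disjoint sets $Q_v\subset Q$ of size $s_v-1$ such that all the $x_u$ with $u\in\bigcup Q_v$ are algebraically independent over $k_0$. Extend scalars to an algebraic closure $K$ of $\mb C(\epsilon)$, and put $y_u=(x_u-x_v)/\epsilon$ for $u\in Q_v$. The $y_u$ and $\epsilon$ are algebraically independent over $k_0$. Extend the $\epsilon$-adic valuation of $k_0((y_u)_u)(\epsilon)$ to $K$, and let $k$ be the residue field. The $y_u$ have distinct nonzero residues. The disks
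\[
\{t\in K:(t-x_v)/\epsilon\text{ is integral}\},\qquad v\in R,
\]
are disjoint.

We take a $K$-point $U$ of $F$ with $U_u\in L_{\delta_u}\setminus o_{\delta_u}$ for $u\in\bigcup Q_v$, and with $U_u$ ordinary for all other $u\notin R$. Let $\Pi$ be the product of the factors $(t-x_u)^{\delta_u-1}$ for indices of the first kind and $(t-x_u)^{\delta_u}$ for indices of the second kind. Then $A'=\Pi V$, where $V$ is defined by
\[
\sigma\in B_v=\Pi^{-1}U_v'\ \text{ at }x_v\quad(v\in R),\qquad \sigma'(x_u)=\theta_u\sigma(x_u)\quad(u\in\textstyle\bigcup Q_v).
\]
We have $\wt V=\wt A'\geq w$, and $V$ has codimension $\sum_{v\in R}e_v$ with $e_v=\delta_v+s_v-1$. By the choice of $Q$, the $\theta_u\in K$ can be prescribed at will. If $s_v\geq2$, the space $B_v$ does not depend on them.

Write $B_v$ in the coordinate $y=(t-x_v)/\epsilon$. It is a $K$-point of a finite-dimensional Grassmannian; let $\bar B_v\subset k[[y]]$ be its reduction. By Lemma \ref{orbit}, $\bar B_v$ has depth at most $s_v$. For $u\in Q_v$ choose $\epsilon\theta_u$ to be integral, with the residue $\tau_u$ that Lemma \ref{gain} provides for $\bar B_v$. If $s_v=1$ there is nothing to choose, and that lemma applies with $j=0$ whatever $B_v$ turns out to be.

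Let $r$ be large and $v\in R$. The reduction of $V_r\subset K[y]$ is an $r$-dimensional subspace of $V_\tau\subset k[y]$, which has codimension $e_v$ and weight at most one. By (\ref{wr}) its Wronskian has degree at least $re_v-1$. This nonzero polynomial is the reduction of a scalar multiple of $\Wr(V_r)$. So $\Wr(V_r)$ has at least $re_v-1$ zeros in the disk around $x_v$. Adding over the disks, we get
\[
r\sum_{v\in R}e_v-w\geq\deg\Wr(V_r)\geq\sum_{v\in R}(re_v-1),
\]
which is (\ref{claim}).
\end{proof}

\section{Weierstrass cycles}

Let $Z\subset\mc M_{g,1}$ be closed and irreducible of codimension $c$, and let $w$ be the weight of its general point. In the four lemmas below we assume that
\[
2\leq c\leq(g+1)/3,\qquad w>0.
\]
We denote by $\bar Z$ the closure of $Z$ in the algebraic stack of all connected reduced projective curves with a nonsingular marked point \cite{Smy}.

\begin{lem}\label{contract}
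Suppose that a curve in $\bar Z$ is the union of two subcurves $X_1\ni p$ and $X_2$ meeting in one node. Then $\bar Z$ contains a curve obtained from $X_1$ by making this point a unibranch singularity with $\delta=p_a(X_2)$.
\end{lem}
\begin{proof}
This is a standard contraction; compare \cite{Smy}. Take a smoothing over a disk with general fiber in $Z$. The total space is normal, and $X_2$ is negative definite, so by Grauert's criterion it contracts to a point of a normal surface. The new special fiber is Cohen--Macaulay and generically reduced, hence reduced. It has genus $g$, and the map to it from $X_1$ is bijective and is an isomorphism away from that point.
\end{proof}

We call a pointed curve of genus $g$ \emph{admissible} if it is obtained from some $X(x,U)$ by attaching a curve $\Gamma$ by a node at $\infty$. Here $\Gamma$ contains $p$ and is a tree of at most $2g$ rational curves, meeting in nodes, whose other singularities are simple cusps. We allow $\Gamma$ to be empty, in which case $p=\infty$.

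\begin{lem}\label{limit}
If an admissible curve lies in $\bar Z$, then $X(x,U)$ has weight at least $w$.
\end{lem}
\begin{proof}
For empty $\Gamma$ this is semicontinuity. Otherwise take a smoothing in $Z$ and resolve the total space at the nodes. This only adds smooth rational components to $\Gamma$, and makes all components Cartier divisors. Consider the limit linear series \cite{EH2} of $|np|$, where $n$ is large, and put $r=n-g$. The two ramification weights at a node add up to at least $(r+1)(n-r)$. On the normalization of a component of $\Gamma$ the total ramification weight is $(r+1)(n-r)$, and each cusp contributes at least $r$. The curve has as many nodes as $\Gamma$ has components. So the ramification weights at $p$ and at $\infty\in X(x,U)$ obey
\[
\alpha_p+r(g-g_0)\leq\alpha_\infty,
\]
where $g_0$ is the genus of $X(x,U)$. On the general fiber the ramification weight at $p$ is $\sum_{i=0}^r(g+i-h_i)\geq g+w$, so $\alpha_p\geq g+w$. The series on $X(x,U)$ is a subseries of $|n\infty|$. The same sum therefore gives $\alpha_\infty\leq g+r(g-g_0)+\wt A'$.
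\end{proof}

Admissible curves have finitely many combinatorial types. Those of one type form a flat family over a variety of triples $(x,U,\Gamma)$, in which the preimage of $\bar Z$ is closed and invariant under affine changes of the coordinate $t$. We call an irreducible component of such a preimage \emph{mobile} if $c$ of the functions $x_v$ with $\delta_v\geq2$ are algebraically independent on it.

\begin{lem}\label{mobile}
There is a mobile component.
\end{lem}
\begin{proof}
Let $Z^{st}$ be the closure of $Z$ in $\bar{\mc M}_{g,1}$, let $\mb L$ be the cotangent line at $p$, and put $\psi=c_1(\mb L)$. By \cite[Theorem 0.4]{Keel}, $\psi$ is nef and has positive top power on every subvariety meeting $\mc M_{g,1}$. Mumford's relation $c(\mb E)c(\mb E^\vee)=1$ holds on $\bar{\mc M}_{g,1}$ \cite{Mum}. Since $c\leq g-2$, we obtain
\[
\int_{Z^{st}}c_g(\mb E^\vee\otimes\mb L)\,c_g(\mb E\otimes\mb L)\,\psi^{g-2-c}=\int_{Z^{st}}\psi^{3g-2-c}>0.
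\]
The first factor is supported on the zero locus of the evaluation map $\mb E\to\mb L$. So $\psi^{g-2-c}$ is nonzero on some irreducible subvariety of $Z^{st}$ contained in that locus. The evaluation map vanishes exactly when $p$ lies on a smooth rational component all of whose nodes are separating. Hence our subvariety is the image of a closed irreducible
\[
E\subset\bar{\mc M}_{0,n+1}\times\prod_{v=1}^n\bar{\mc M}_{g_v,1},\qquad g_v\geq1,
\]
whose general point lies over $\mc M_{0,n+1}$. As $\psi$ comes from the first factor, the image of $E$ there has dimension at least $g-2-c$. Put $p$ at $\infty$ and allow all affine coordinates. The positions $x_v$ of the tails then vary in an irreducible family of dimension at least $g-c$.

Some $g_v$ is at least $2$. Otherwise Lemma \ref{contract} would put a rational curve with $g$ simple cusps in $\bar Z$, and such a curve has weight zero. Choose a transcendence basis $\Lambda_2$ among the $x_v$ with $g_v\geq2$, and extend it to a transcendence basis among all the $x_v$. Arrange the added elements in pairs, discarding one if necessary, and let $\Lambda$ be the union of $\Lambda_2$ and the pairs. The number of pairs plus $\#\Lambda_2$ is at least
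\begin{equation}\label{count}
\lfloor(g-c+1)/2\rfloor\geq c.
\end{equation}

The forgetful map $E\to\bar{\mc M}_{0,\Lambda\cup\{p\}}$ is onto. In the target take a general curve having one central component that carries $p$ and $\Lambda_2$, and one further component attached to it for each pair. Choose a point of $E$ over it, and let $C_0$ be the component that corresponds to the central one.

We claim that no tail with $g_v\geq2$ lies on the same branch at $C_0$ as $p$. This is clear for $v\in\Lambda_2$. If there is any other such $v$, then $\#\Lambda_2\geq2$, because two positions are always independent by affine invariance. The image of $E$ in $\bar{\mc M}_{0,\Lambda_2\cup\{v,p\}}$ meets the interior and is generically finite over $\bar{\mc M}_{0,\Lambda_2\cup\{p\}}$. So its general fiber lies in the interior, which proves the claim.

By Lemma \ref{contract} we may contract every branch at $C_0$ that does not contain $p$, and every tail of genus one on the branch that does. The result is an admissible curve in $\bar Z$. The pairs and the elements of $\Lambda_2$ give at least $c$ singular points with $\delta\geq2$ in general positions. As there are finitely many components, one of them is mobile.
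\end{proof}

We need some deformation theory. A pointed reduced curve $X$ has a versal deformation whose base is the analytic germ $\prod_yD_y\times\mb C^m$, where $D_y$ is the miniversal base of the singular point $y$. A deformation that is trivial near every singular point is induced by a map to $\mb C^m$. Versality is an open condition.

The singularities of depth at most one are monomial, with semigroups of weight zero or one. These semigroups are negatively graded \cite[Theorem 4.7]{RV}. By Pinkham's theorem \cite[Theorem 13.9]{Pin}, $D_y$ is then the germ of a cone, and the locus of smooth fibers in this cone has quotient $\mc M_H$ by $\mb C^*$. This quotient is open and dense in $\mc M_{\delta,1}$ or in the Weierstrass divisor, which is irreducible \cite{Arb}. An irreducible cone is analytically irreducible at its vertex. Thus \emph{a singularity of depth at most one has exactly one smoothing component}.

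Among the mobile components take those with the fewest nodes. Among these choose $\mc F$ to minimize the number $e$ of indices $v$ such that $\delta_v\geq2$ and $U_v$ is ordinary on all of $\mc F$. Put $\nu=0$ if $\Gamma$ is empty on $\mc F$, and $\nu=1$ otherwise.

\begin{lem}\label{codim}
Let $(x,U,\Gamma)$ be a general point of $\mc F$. Let $\mc O$ be the manifold obtained by keeping $\Gamma$ fixed and letting $x$ vary freely and each $U_v$ vary in its orbit. At the given point, $\mc F\cap\mc O$ has codimension at most $c-e-\nu$ in $\mc O$.
\end{lem}
\begin{proof}
We begin with a remark. If $Y\to D$ is a map of irreducible germs and $\gamma\subset D$ is a curve germ, then the preimage of $\gamma$ has dimension at least $d+1$, where $d=\dim Y-\dim D$. This is clear if the central fiber has dimension greater than $d$. Otherwise the central fiber has dimension $d$, and there is a finite map $Y\to D\times\mb C^d$ over $D$. It is onto because the target is irreducible of the same dimension, and the remark follows.

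Let $X$ be the curve $(x,U,\Gamma)$, and let $Y$ be an irreducible component of the germ of $\bar Z$ in its versal base. Then $Y$ has codimension $c$ in $\prod D_y^{sm}\times\mb C^m$ for certain smoothing components $D_y^{sm}$. At each of the $e$ ordinary points with $\delta\geq2$, the family $L_\delta$ gives a curve $\gamma_y\subset D_y$. Its members are smoothable and the smoothing component is unique, so $\gamma_y\subset D_y^{sm}$. At the node $\infty$, if it is present, let $\gamma_y=D_y$. At all other points let $\gamma_y=0$. Restricting one factor at a time and using the remark, we find
\[
\dim Y\cap\Big(\prod\gamma_y\times\mb C^m\Big)\geq m-c+e+\nu.
\]

We claim that this intersection lies in $0\times\mb C^m$. Let $X_1$ be a member of it that is close to $X$ and does not lie there. Apart from the node $\infty$, every singular point keeps its $\delta$ and its number of branches, so the deformation can be normalized simultaneously at these points. If the node $\infty$ is absent or is not smoothed, $X_1$ is admissible of the same type and has fewer than $e$ ordinary points with $\delta\geq2$. If it is smoothed, a component of $\Gamma$ merges with $X(x,U)$. We contract the branches of the merged component that do not contain $p$, and obtain an admissible curve in $\bar Z$ with fewer nodes.

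In both cases the $c$ points in general position have moved only slightly, up to an affine transformation. The configurations of $c$ points with $\delta\geq2$ that occur on components which are not mobile lie in a proper closed affine-invariant subset of $\mb C^c$. So the new curve lies on a mobile component. This contradicts the choice of $\mc F$ and proves the claim.

Thus $Y\cap\mb C^m$ has codimension at most $c-e-\nu$ in $\mb C^m$. The family over the germ of $\mc O$ is trivial near each singular point, so it is induced by a map to the manifold $\mb C^m$. The preimage of $Y$ has codimension at most $c-e-\nu$. It lies in $\mc F$, since no other component passes through a general point of $\mc F$.
\end{proof}

\begin{thm}\label{weight}
The general point of an irreducible subvariety $Z\subset\mc M_{g,1}$ of codimension $c\leq(g+1)/3$ has weight at most $c$. If $c\geq2$ and its partition $\mu$ has size exactly $c$, then $\bar Z$ contains a member of $\mc G_\mu$ whose singular points are algebraically independent over $\mb Q$.
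\end{thm}
\begin{proof}
For $c\leq1$ this is the classical fact that a general curve has only Weierstrass points of weight one \cite{Arb}. Assume that $c\geq2$ and $w>0$. Choose a general point $(x,U,\Gamma)\in\mc F$ such that every polynomial relation over $\mb Q$ among the $x_v$ holds on all of $\mc F$. Let $S_v$ be the closure of the orbit of $U_v$. Fix $x$ and $\Gamma$, and let $F$ be a component of largest dimension of $\mc F\cap\prod S_v$ through $U$. By Lemma \ref{codim} it has codimension $s\leq c-e-\nu$. Since $\mc F$ is mobile, at least $c-e\geq s$ of the $x_v$ with $\dim S_v>0$ are algebraically independent. Lemma \ref{limit} and Theorem \ref{estimate} give
\[
w\leq s\leq c-e-\nu.
\]

Suppose that $w=c$. Then $\Gamma$ is empty and $s=c$. Thus $\mc F\cap\mc O$ has codimension at most $c$ while its fiber over $x$ has codimension $c$, so it dominates the space of positions. Hence all the $x_v$ are algebraically independent. By Theorem \ref{estimate}, $F$ contains an elementary curve of order $c$. Its partition contains $\mu$ by semicontinuity, and equals $\mu$ by Proposition \ref{special}.
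\end{proof}

In particular, for every semigroup $H$ each component of $\mc M_H$ has codimension at least $\min(|\mu|,\lfloor(g+4)/3\rfloor)$. We now come to the main result. As usual $\lambda_a=c_a(\mb E)$, and $e_b$ is the elementary symmetric function.

\begin{thm}\label{main}
Let $g\geq2$, and let $\mu$ be a partition with $g\geq3|\mu|-1$. Then $\mu$ is the partition of a Weierstrass semigroup $H$ of genus $g$. The scheme $W_\mu\subset\mc M_{g,1}$ is reduced, irreducible and Cohen--Macaulay of codimension $|\mu|$, and it equals $W_H$. In the Chow ring and in cohomology, $[W_H]$ is the pullback of the Schubert class:
\begin{equation}\label{class}
[W_H]=\det\Bigg[\sum_{a+b=\mu_i+j-i}(-1)^ae_b(1,2,\dots,g-i+\mu_i)\,\lambda_a\psi^b\Bigg]_{1\leq i,j\leq l(\mu)}.
\end{equation}
\end{thm}
\begin{proof}
The partition $(g-1,\dots,2,1)$ of a hyperelliptic Weierstrass point contains $\mu$, so $W_\mu$ is nonempty. Let $Z$ be a component. Its codimension $c$ is at most $|\mu|$, and its general point has weight at least $|\mu|$. By Theorem \ref{weight}, $c=|\mu|$ and the general point has partition $\mu$. So $W_\mu=W_H$ as sets. A degeneracy scheme of the expected codimension in a smooth variety is Cohen--Macaulay, and its class is the Kempf--Laksov determinant \cite[Theorem 14.3]{Ful}. Here this is $\det[c_{\mu_i+j-i}(J_{g-i+\mu_i}-\mb E)]$, which is the right side of (\ref{class}) because $c(J_n)=\prod_{l=1}^n(1+l\psi)$. It remains to show that $W_\mu$ is generically reduced and has only one component. For $c\leq1$ this is classical \cite{Arb}, so let $c\geq2$.

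Let $X\in\bar Z$ be the member of $\mc G_\mu$ given by Theorem \ref{weight}. In its versal base $\prod D_y\times\mb C^m$ the scheme $W_\mu$ is given by $c$ equations. Variations of $\theta$ in (\ref{elem}) are trivial near the singular points. By Proposition \ref{special}, the differentials of the $c$ equations are therefore independent on $\mb C^m$. By the implicit function theorem, the germ of $W_\mu$ is isomorphic to $\prod D_y\times\mb C^{m-c}$ over $\prod D_y$.

Each $D_y$ has one smoothing component and is nonsingular at points with smooth fiber. So the locus of smooth curves in this germ is nonsingular, and its closure is the irreducible germ $\prod D_y^{sm}\times\mb C^{m-c}$. This must be the germ of $\bar Z$. We conclude that $W_\mu$ is generically reduced along $Z$, and that $Z$ is the only component whose closure contains $X$.

The members of $\mc G_\mu$ near $X$ lie in $W_\mu$ and have smoothable singularities. Hence they lie over $\prod D_y^{sm}$, that is, in $\bar Z$. Since the base of $\mc G_\mu$ is irreducible, $\bar Z$ contains all its members. This holds for every component of $W_\mu\subset\mc M_{g,1}$. So the closure of every component contains $X$, and there is only one.
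\end{proof}

The pushforward of $[W_H]$ to $\mc M_g$ is obtained by expanding (\ref{class}) and replacing $\psi^b$ by $\kappa_{b-1}$, with $\kappa_{-1}=0$. Next we show that a linear bound on the weight is necessary.

\begin{prop}\label{sharp}
Let $g\geq3$ and $w=\lfloor g/2\rfloor+1$. Then $W_{(1^w)}$ is nonempty and contained in $W_{(2,1^{w-1})}$. Thus Theorem \ref{main} fails in weight $w$, and $W_{(2,1^{w-1})}$ does not have the expected codimension.
\end{prop}
\begin{proof}
The locus $W_{(1^w)}$ is given by $h_1\leq g+1-w$. It contains the hyperelliptic Weierstrass points and has codimension at most $w$. On it $h_2\leq2h_1\leq g+1$, so the second column of the partition is nonempty.
\end{proof}

The gap between $g/3$ and $g/2$ arises in (\ref{count}), where two tails of genus one yield only one point with $\delta\geq2$. The families $\mc G_\mu$ themselves require only $g\geq2|\mu|$.

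Finally, we check that (\ref{class}) is not an equality of two zeros. By Clifford's theorem every nonempty $W_\mu$ contains the hyperelliptic Weierstrass points, so it can have the expected codimension only if $|\mu|\leq g-1$. In higher degrees all polynomials in the $\lambda_a$ and $\psi$ vanish \cite{Loo}. The next statement covers this whole range.

\begin{thm}\label{nonzero}
A nonzero effective cycle of codimension at most $g-1$ on $\mc M_{g,1}$ that is supported on Weierstrass points has nonzero class in $H^*(\mc M_{g,1},\mb Q)$.
\end{thm}
\begin{proof}
The support is finite over $\mc M_g$. Push the cycle forward and cut it by general ample divisors to obtain a nonzero effective cycle of dimension $2g-1$ on $\mc M_g$. If its class were zero, the class of its closure in $\bar{\mc M}_g$ would be pushed forward from the normalization of the boundary \cite[8.2.8]{Del}, where $\lambda_g\lambda_{g-1}$ vanishes \cite{Fab}. So it suffices to show that $c_{2g-1}(\mb E\oplus\mb E)=2\lambda_g\lambda_{g-1}$ has positive degree on the closure of each irreducible $Y\subset\mc M_g$ of dimension $2g-1$.

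We argue as Keel and Sadun do for $\lambda_g$ \cite{KS}. The degree is the integral over $Y$ of the Chern form of the Hodge metric \cite[\S5]{Kol}. The curvature of $\mb E\oplus\mb E$ is $M\wedge{}^t\bar M$, where $M$ has two diagonal blocks $(\omega_i\omega_j)$. Here the $\omega_i$ are an orthonormal basis of $H^0(K_C)$, and quadratic differentials are viewed as cotangent vectors. Expanding the principal minors shows that the $n$-th Chern form is a positive combination of the forms $(\sqrt{-1})^{n^2}\eta\wedge\bar\eta$, where $\eta$ runs over the coefficients of the polynomials $u\mapsto(Mu)_{i_1}\wedge\cdots\wedge(Mu)_{i_n}$. Our integrand is therefore nonnegative. It is positive at a nonsingular point $C\in Y$ if, for some $\alpha,\beta\in H^0(K_C)$, the space $\alpha H^0(K_C)+\beta H^0(K_C)$ maps onto the cotangent space of $Y$.

Suppose that $C$ is not hyperelliptic. For a general effective divisor $D$ of degree $g-2$, the space $H^0(2K_C-D)$ is a complement to the $(g-2)$-dimensional conormal space of $Y$. The pencil $|K_C-D|$ has no base points. If $\alpha,\beta$ is its basis, the base-point-free pencil trick gives $\alpha H^0(K_C)+\beta H^0(K_C)=H^0(2K_C-D)$. If the general curve of $Y$ is hyperelliptic, then $Y$ is the hyperelliptic locus. Any $\alpha,\beta$ without common zeros then give all invariant quadratic differentials, and these form the cotangent space of $Y$.
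\end{proof}

\begin{thebibliography}{99}
\bibitem{Arb} Arbarello, E.: Weierstrass points and moduli of curves. Compositio Math. 29, 325--342 (1974).
\bibitem{Bul} Bullock, E.: Irreducibility and stable rationality of the loci of curves of genus at most six with a marked Weierstrass point. Proc. Amer. Math. Soc. 142, 1121--1132 (2014).
\bibitem{Cop} Coppens, M.: Weierstrass points with two prescribed non-gaps. Pacific J. Math. 131, 71--104 (1988).
\bibitem{Del} Deligne, P.: Th\'eorie de Hodge III. Publ. Math. IH\'ES 44, 5--77 (1974).
\bibitem{EH1} Eisenbud, D., Harris, J.: Divisors on general curves and cuspidal rational curves. Invent. Math. 74, 371--418 (1983).
\bibitem{EH2} Eisenbud, D., Harris, J.: Limit linear series: basic theory. Invent. Math. 85, 337--371 (1986).
\bibitem{EH3} Eisenbud, D., Harris, J.: Existence, decomposition, and limits of certain Weierstrass points. Invent. Math. 87, 495--515 (1987).
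\bibitem{EH4} Eisenbud, D., Harris, J.: The Kodaira dimension of the moduli space of curves of genus $\geq23$. Invent. Math. 90, 359--387 (1987).
\bibitem{Fab} Faber, C.: A conjectural description of the tautological ring of the moduli space of curves. Aspects Math. E33, 109--129, Vieweg (1999).
\bibitem{Ful} Fulton, W.: Intersection Theory. Second edition, Springer (1998).
\bibitem{Ish} Ishii, S.: Moduli of subrings of a local ring. J. Algebra 67, 504--516 (1980).
\bibitem{Keel} Keel, S.: Basepoint freeness for nef and big line bundles in positive characteristic. Ann. of Math. 149, 253--286 (1999).
\bibitem{KS} Keel, S., Sadun, L.: Oort's conjecture for $A_g\otimes\mb C$. J. Amer. Math. Soc. 16, 887--900 (2003).
\bibitem{Kol} Koll\'ar, J.: Subadditivity of the Kodaira dimension: fibers of general type. Adv. Stud. Pure Math. 10, 361--398 (1987).
\bibitem{Kom} Komeda, J.: On primitive Schubert indices of genus $g$ and weight $g-1$. J. Math. Soc. Japan 43, 437--445 (1991).
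\bibitem{LS} Liou, J.-M., Schwarz, A.: Weierstrass cycles in moduli spaces and the Krichever map. arXiv:1207.0530.
\bibitem{LSX} Liou, J.-M., Schwarz, A., Xu, R.: Weierstrass cycles and tautological rings in various moduli spaces of algebraic curves. arXiv:1308.6374.
\bibitem{Loo} Looijenga, E.: On the tautological ring of $\mc M_g$. Invent. Math. 121, 411--419 (1995).
\bibitem{Mum} Mumford, D.: Towards an enumerative geometry of the moduli space of curves. Progr. Math. 36, 271--328, Birkh\"auser (1983).
\bibitem{Pfl} Pflueger, N.: On nonprimitive Weierstrass points. Algebra Number Theory 12, 1923--1947 (2018).
\bibitem{Pin} Pinkham, H.: Deformations of algebraic varieties with $G_m$ action. Ast\'erisque 20 (1974).
\bibitem{RV} Rim, D. S., Vitulli, M.: Weierstrass points and monomial curves. J. Algebra 48, 454--476 (1977).
\bibitem{Smy} Smyth, D.: Towards a classification of modular compactifications of $\mc M_{g,n}$, with an appendix by J. Hall. Invent. Math. 192, 459--503 (2013).
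\bibitem{Wil} Wilson, G.: Collisions of Calogero--Moser particles and an adelic Grassmannian. Invent. Math. 133, 1--41 (1998).
\end{thebibliography}

\end{document}
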